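\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\rule{.05in}{.1in}$\vspace{.3cm}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{{\cal A}}\newcommand{\cE}{{\cal E}}\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}\newcommand{\cM}{{\cal M}}\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}\newcommand{\cR}{{\cal R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\title{Irredundance and Upper Domination\\ in the Queen's Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n$ be the queen's graph of the $n\times n$ board, and let $ir$, $\gamma$, $\Gamma$ and $IR$ denote the irredundance, domination, upper domination and upper irredundance numbers. We prove that $ir(Q_n)\ge(1/2-o(1))n$. This doubles the known bound and places $ir(Q_n)$ within 4\% of $\gamma(Q_n)$. We also determine the asymptotic value of $\Gamma(Q_n)$, which is $6n$. Finally, we show that $6n-IR(Q_n)=n^{1/\alpha+o(1)}$, where $\alpha$ is the sums-differences exponent that arises in the Kakeya problem.

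\vspace*{.3cm}{\footnotesize\noindent Keywords: {\it queen's graph, irredundance number, upper domination number, private neighborhood, sums and differences}}
\end{abstract}

Graphs in this paper are finite and simple. We write $N[v]$ for the closed neighborhood of a vertex $v$, and $N[X]$ for the union of the sets $N[x]$, $x\in X$. A vertex or a set {\it dominates} everything in its closed neighborhood. The smallest and the largest cardinality of a minimal set dominating all of $G$ are the {\it domination number} $\gamma(G)$ and the {\it upper domination number} $\Gamma(G)$.

Given a set $X$ and a vertex $x\in X$, the elements of
$$PN(x)=N[x]-N[X-\{x\}]$$
are the {\it private neighbors} of $x$. If every $x\in X$ has one, then $X$ is {\it irredundant}. The smallest and the largest cardinality of a maximal irredundant set are the {\it irredundance number} $ir(G)$ and the {\it upper irredundance number} $IR(G)$. These parameters satisfy $ir\le\gamma\le\Gamma\le IR$. We need the following consequence of maximality.

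\begin{prop}[see \cite{ZSV}]\label{p1}
If $X$ is a maximal irredundant set of $G$ and $U=V(G)-N[X]$, then each vertex $v\in N[U]$ dominates $PN(x)$ for some $x\in X$.
\end{prop}

Indeed, $v\notin X$, and $v$ has a private neighbor in $U$ with respect to $X\cup\{v\}$. Hence some other member of this set must lose all its private neighbors.

The vertices of the {\it queen's graph} $Q_n$ are the {\it squares} $(a,b)$, $1\le a,b\le n$. Put
$$\pi_1=a,\qquad \pi_2=b,\qquad \pi_3=a+b,\qquad \pi_4=a-b.$$
A {\it line of direction} $\theta$ consists of the squares on which $\pi_\theta$ takes a given value, and its {\it length} is the number of these squares. Thus the lines are the columns, the rows and the diagonals, $6n-2$ in all. Two squares are adjacent if they share a line. For a square $v$ on a line $\ell$, the three remaining lines through $v$ are called its {\it other lines}. The elements of a set $X$ of squares are {\it queens}, and a line without a queen is {\it empty}.

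The study of $\gamma(Q_n)$ goes back to the nineteenth century. Its growth is known quite precisely.

\begin{thm}[Raghavan and Venkatesan \cite{RV}, Spencer \cite{Coc}; Burger and Mynhardt \cite{BM}]\label{old1}
$$\frac{n-1}2\le\gamma(Q_n)\le\frac{101}{195}\,n+O(1).$$
\end{thm}

For recent improvements of the upper bound, see Kong \cite{Kon}. Much less is known about $ir(Q_n)$. It equals $\gamma(Q_n)$ for $n\le13$ \cite{KG1} (see also \cite{CM}), and it is not known whether the two numbers ever differ. To our knowledge, the best general lower bound is $ir(Q_n)\ge(n+1)/4$. It follows from Theorem \ref{old1} and the inequality $\gamma\le2\,ir-1$ of Bollob\'as and Cockayne \cite{BC}.

For the upper parameters, the best results known to us are the next two.

\begin{thm}[Burger, Cockayne and Mynhardt \cite{BCM}]
$$\tfrac52\,n-O(1)\le\Gamma(Q_n)\le IR(Q_n)\le6n-8\sqrt n+O(1).$$
\end{thm}

\begin{thm}[Kearse and Gibbons \cite{KG2}]
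$IR(Q_n)\ge6n-O(n^{2/3})$.
\end{thm}

So the leading constants of $ir(Q_n)$ and $\Gamma(Q_n)$ have been uncertain by a factor of more than two, and the order of $6n-IR(Q_n)$ could lie anywhere between $n^{1/2}$ and $n^{2/3}$.

The last quantity turns out to be governed by a constant from additive combinatorics. Let $\alpha$ be the least number such that every finite set $S\subset\mathbb Z^2$ satisfies
\begin{equation}\label{sd}
|\pi_4(S)|\le\max\{|\pi_1(S)|,|\pi_2(S)|,|\pi_3(S)|\}^{\alpha}.
\end{equation}
Ruzsa's example $S=\{(a,b):a,b\in\{0,1,3\},\ a\ne b\}$ gives $\alpha\ge\log6/\log3>3/2$. More is known.

\begin{thm}[Lemm \cite{Lem}; Katz and Tao \cite{KT}]
$1.77898\le\alpha\le11/6$.
\end{thm}

Our main result is as follows.

\begin{thm}\label{main}
As $n\to\infty$,

(a) $ir(Q_n)\ge(1/2-o(1))\,n$;

(b) $\Gamma(Q_n)=6n-O(n^{3/4})$;

(c) $cn^{1/\alpha}\le6n-IR(Q_n)\le n^{1/\alpha+o(1)}$, where $c>0$ is a constant.
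\end{thm}

Part (b) settles the asymptotic behavior of $\Gamma(Q_n)$ and gives $\Gamma(Q_n)/IR(Q_n)\to1$. Part (c) identifies the exponent of the deficit as $1/\alpha$. This number is not known exactly, but it lies between $0.545$ and $0.563$, so neither $1/2$ nor $2/3$ is correct. Part (a) and Theorem \ref{old1} give $ir(Q_n)>0.96\,\gamma(Q_n)$ for large $n$. We do not decide whether $ir(Q_n)=\gamma(Q_n)$.

The proof of (a) adapts the method by which Zverovich, Skums and Volkmann \cite{ZSV} characterized $P_6$-free irredundance perfect graphs. They use Proposition \ref{p1} to single out a subset $F$ of a maximal irredundant set $X$, and then exchange vertices for private neighbors so as to dominate $U$ at no extra cost. The obstacle is the vertices with several neighbors in $X$, which they control by excluding $P_6$. We exchange lines instead of vertices. Only parallel lines are given up, so that no square loses two of its lines.

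For (b) and (c), lines are sorted in the way that vertices are sorted in \cite{ZSV}, according to whether they see no queen, one queen or several. The counting of lines goes back to \cite{BCM}, and the plan of giving almost every line its own queen to \cite{KG2}.

We shall also use the forms $\pi_\theta$, and the lines they define, in $\F_p^2$ for odd primes $p$. The following is a special case of the removal lemma for linear systems.

\begin{thm}[Kr\'al', Serra and Vena \cite{KSV}; Shapira \cite{Sha}]\label{rem}
For every $\eta>0$ there is a $\delta>0$ such that the following holds for all odd primes $p$ and all $A_1,\dots,A_4\subseteq\F_p$. If at most $\delta p^2$ points $v\in\F_p^2$ satisfy $\pi_\theta(v)\in A_\theta$ for every $\theta$, then at most $\eta p$ elements can be deleted from each $A_\theta$ so that no such point remains.
\end{thm}

\noindent{\bf Proof of Theorem \ref{main}(a): }
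Suppose to the contrary that, for some $\varepsilon>0$ and infinitely many $n$, the graph $Q_n$ has a maximal irredundant set $X$ with
$$k=|X|\le(1/2-\varepsilon)n.$$
Asymptotic notation refers to this sequence, and we pass to subsequences when convenient. Denote
$$U=V(Q_n)-N[X],$$
$$F=\{x\in X:|PN(x)|\le3\},\qquad F_1=\{x\in X:|PN(x)|=1\},$$
and put $t=|F|$, $t_1=|F_1|$. We shall cover almost the whole board by $4k+o(n)$ lines, in contradiction with the next lemma. It is a robust form of the boundary count behind the lower bound in Theorem \ref{old1} (see \cite{KD}).

\begin{lem}\label{l1}
Let $\delta>0$ be fixed. If a family $\cM$ of lines covers all but $o(n^2)$ squares, and omits at least $\delta n$ rows and at least $\delta n$ columns, then $|\cM|\ge2n-o(n)$.
\end{lem}

\pf Let $\cM$ omit $r$ rows and $s$ columns and contain $d$ diagonals. Fix $0<\eta<\delta/3$. For $0\le j<\eta n$, discard the first $j$ and the last $j$ omitted rows, and do the same with the columns. The remaining omitted rows and columns intersect in a grid, whose boundary $B_j$ has $2r+2s-8j-4$ squares.

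The sets $B_j$ are disjoint, so one of them has only $o(n)$ uncovered squares. Its other squares are covered by diagonals, and a diagonal meets $B_j$ at most twice. Hence $d\ge r+s-4\eta n-o(n)$, and
$$|\cM|=(n-r)+(n-s)+d\ge2n-4\eta n-o(n).$$
Since $\eta$ is arbitrarily small, the lemma follows. \qed

Call a line {\it critical} if it contains $PN(x)$ for some $x\in X$. A queen of $F_1$ gives rise to four critical lines, and any other queen to at most one.

\begin{lem}\label{l2}
All but at most $19k$ squares of $N[U]$ lie on critical lines.
\end{lem}

\pf By Proposition \ref{p1}, it suffices to show that, for each $x\in X$, at most 19 squares dominate $PN(x)$ without lying on a critical line. There are no such squares if $x\in F_1$. Otherwise, fix distinct $y,y'\in PN(x)$.

A square dominating $PN(x)$ lies on a line through $y$ and on a line through $y'$. At most 16 squares arise from two distinct lines. The remaining ones lie on the common line $\ell$ of $y$ and $y'$, if it exists. If $\ell$ is not critical, then some $y''\in PN(x)$ lies off $\ell$, and $y''$ is adjacent to at most three squares of $\ell$. \qed

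\begin{lem}\label{l3}
There is a family $\cK$ of $o(n)$ lines that covers $PN(x)$ for every $x\in F_1$ with $PN(x)\ne\{x\}$.
\end{lem}

\pf Fix a direction $\theta$. Let $\cN$ consist of the empty lines of the other three directions, together with the lines of direction $\theta$ that contain exactly one queen, this queen being in $F_1$. Let $Z_\theta$ be the set of squares all four of whose lines are in $\cN$. Each square of $Z_\theta$ is a private neighbor of a queen of $F_1$, so $|Z_\theta|\le k=o(n^2)$.

Take a prime $p$ with $2n<p<4n$. Distinct parallel lines of the board remain distinct modulo $p$. Applying Theorem \ref{rem} to the residues of the lines of $\cN$, we see that $Z_\theta$ is covered by $o(n)$ lines.

Finally, if $PN(x)=\{y\}$ and $y\ne x$, then $y\in Z_\theta$, where $\theta$ is the direction of the line through $x$ and $y$. So the lines obtained for the four directions form the required family. \qed

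\begin{lem}\label{l4}
The set $U$ meets at most $t+o(n)$ rows.
\end{lem}

\pf Let $\cR_1$ be the set of critical rows meeting $U$, and $\cR_2$ the set of the remaining rows meeting $U$. A row of $\cR_1$ is empty and contains $PN(x)$ for some $x$. The queen $x$ is adjacent to at most three squares of this row, so $x\in F$. Distinct rows correspond to distinct queens, and hence $|\cR_1|\le t$. We may therefore assume that $|\cR_2|\ge\delta n$ for a fixed $\delta>0$.

Let $\cA$ be the set of critical columns and diagonals. The rows of $\cR_2$ are contained in $N[U]$ and are not critical. By Lemma \ref{l2}, $\cA$ together with the rows outside $\cR_2$ covers all but $O(n)$ squares. This family omits at least $n-k$ columns, so Lemma \ref{l1} yields
\begin{equation}\label{e2}
|\cR_2|\le|\cA|-n+o(n).
\end{equation}

Now let $x\in F_1$ and $PN(x)=\{y\}$. At most three lines through $y$ belong to $(\cA\cup\cR_1)-\cK$. Indeed, if $y\ne x$, then one of these lines is in $\cK$, and if $y=x$, then the row of $y$ does not meet $U$. Consequently,
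$$|\cA|+|\cR_1|\le3t_1+(k-t_1)+o(n).$$
Combining this with (\ref{e2}) and using $t_1+k<n$, we obtain
$$|\cR_1|+|\cR_2|\le2t_1+k-n+o(n)\le t_1+o(n)\le t+o(n).$$
\qed

\begin{lem}\label{l5}
Some family of at most $4k-t$ nonempty lines covers all but at most $3k$ squares outside $U$.
\end{lem}

\pf Let $e_\theta$ be the number of queens of $F$ that are alone on their line of direction $\theta$, and let $e=\max e_\theta$. The other $t-e_\theta$ queens of $F$ share their lines, so at most $k-(t-e_\theta)/2$ lines of direction $\theta$ are nonempty. In total, at most $4k-2(t-e)$ lines are nonempty.

Choose $\theta$ with $e_\theta=e$, and give up the $e$ corresponding lines. At most $4k-2t+e\le4k-t$ lines remain. The lines given up are parallel. Hence a square that has become uncovered lies on just one nonempty line, and the only queen of that line is in $F$. Such a square is a private neighbor of this queen, so there are at most $3t\le3k$ of them. \qed

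Add the rows meeting $U$ to the family of Lemma \ref{l5}. The resulting family covers all but $O(n)$ squares, and by Lemma \ref{l4} it has at most $4k+o(n)$ lines. It omits at least $n-k$ columns and at least $n-k-t-o(n)\ge2\varepsilon n-o(n)$ rows. Lemma \ref{l1} gives $4k\ge2n-o(n)$, a contradiction. \qed

The constructions for (b) and (c) are both based on the next lemma.

\begin{lem}\label{l6}
Let $\cE$, $\cH$, $\cP$ be pairwise disjoint families of lines. Suppose that every $\ell\in\cP$ contains a square $v_1(\ell)$ whose other lines are in $\cE$, and a square $v_2(\ell)$ whose other lines are in $\cH$. Then $X=\{v_2(\ell):\ell\in\cP\}$ is an irredundant set of $|\cP|$ queens, all lines of $\cE$ are empty, and $v_1(\ell)\in PN(v_2(\ell))$.
\end{lem}

\pf The queen $v_2(\ell)$ lies on no line of $\cE$ and on no line of $\cP-\{\ell\}$. So the queens are distinct, and the only queen on a line through $v_1(\ell)$ is $v_2(\ell)$. \qed

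We shall choose squares by the Chinese remainder theorem. Let $q$ be a product of distinct odd primes, and for each prime $p\mid q$ choose a point on the reduction of a line $\ell$ modulo $p$. Then any $q$ consecutive squares of $\ell$ include a square that reduces to all the chosen points.

\vspace{.3cm}
\noindent{\bf Proof of Theorem \ref{main}(b): }
Since $\Gamma(Q_n)\le IR(Q_n)\le6n$ for large $n$, only the lower bound is needed. Take distinct primes $p_1,p_2,p_3$ between $n^{1/4}$ and $8n^{1/4}$, and put $q=p_1p_2p_3$.

In each plane $\F_{p_j}^2$ we distinguish eight {\it special} lines. Those of color 1 are
$$\pi_1=0,\qquad\pi_2=0,\qquad\pi_3=0,\qquad\pi_4=1,$$
and those of color 2 are $\pi_\theta=2$, $1\le\theta\le4$. A point is {\it singular} if it lies on two special lines. There are at most 24 singular points, and every special line contains one.

A line of the board has {\it type} $(j,i)$ if it is special of color $i$ modulo $p_j$, and contains no singular point modulo either of the other two primes. No line has two types, and only $O(n^{3/4})$ lines have a type.

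\begin{lem}\label{l7}
No square lies on four lines whose types have color 1.
\end{lem}

\pf Two of the four lines would have the same type $(j,1)$, so the square would be singular modulo $p_j$. Then all four lines contain a singular point modulo $p_j$, and hence all have type $(j,1)$. But the four special lines of color 1 have no common point. \qed

Let $\ell$ be a line of direction $\theta$, and let $\theta_1<\theta_2<\theta_3$ be the other directions. Denote by $w_{j,i}\in\F_{p_j}^2$ the point where the reduction of $\ell$ meets the special line of direction $\theta_j$ and color $i$. Call $\ell$ {\it good} if its length is at least $q+18$ and, for all $j$ and $i$, the two lines through $w_{j,i}$ of directions different from $\theta$ and $\theta_j$ contain no singular point.

As the residue of $\ell$ runs through $\F_{p_j}$, each of these two lines runs once through its parallel class. So at most 96 residues are excluded for each $j$, and all but $O(n^{3/4})$ lines are good.

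For a good line $\ell$ and $i\in\{1,2\}$, choose a square $v_i(\ell)\in\ell$ that reduces to $w_{j,i}$ for $j=1,2,3$ and is not among the first nine or the last nine squares of $\ell$. Its line of direction $\theta_j$ has type $(j,i)$. Let $\cE$ consist of the other lines of all the squares $v_1(\ell)$, and let $\cH$ consist of the other lines of all the squares $v_2(\ell)$. These families are disjoint. Let $\cP$ be the set of good lines outside $\cE\cup\cH$. Then
$$m=6n-2-|\cP|=O(n^{3/4}).$$
Lemma \ref{l6} provides an irredundant set $X$, which we now extend to a dominating set.

\begin{lem}\label{l8}
Every square lies on a line of length at least 10 that is not in $\cE$. Every such line contains a square lying on no line of $\cE$.
\end{lem}

\pf By the choice of $v_1(\ell)$, the first nine and the last nine rows are not in $\cE$. For a square outside these rows, all four lines have length at least 10, and one of them is not in $\cE$ by Lemma \ref{l7}.

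Now consider ten consecutive squares of a line not in $\cE$. For each of the three other directions and each of the three primes, at most one of these squares lies on the corresponding special line of color 1. So at most nine of them lie on lines of $\cE$. \qed

On every line outside $\cE\cup\cP$ of length at least 10, place a queen on a square lying on no line of $\cE$. Together with $X$, these queens form a set $X'$ that is dominating by Lemma \ref{l8}. The lines of $\cE$ are still empty, and the new queens lie on at most $3m$ lines of $\cP$. For each remaining line $\ell\in\cP$, the square $v_1(\ell)$ is dominated by $v_2(\ell)$ alone. Hence a minimal dominating subset of $X'$ has at least $|\cP|-3m=6n-O(n^{3/4})$ queens. \qed

\noindent{\bf Proof of Theorem \ref{main}(c): }
The maps sending $(a,b)$ to $(a,-b)$, $(a+b,a-b)$ and $(a+b,b-a)$ are injective on $\mathbb Z^2$ and bijective on $\F_p^2$. They permute the four forms up to nonzero factors, and they carry $\pi_4$ to multiples of $\pi_3$, $\pi_2$ and $\pi_1$, respectively. Thus any of the four forms can play the role of $\pi_4$ in (\ref{sd}).

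Let $X$ be a largest irredundant set and put $m=6n-2-|X|$. Let $X_0$ be the set of queens $x$ with $PN(x)=\{x\}$. Each of them is alone on all four of its lines. Every other queen $x$ has a private neighbor $y_x\ne x$ and is alone on the line $\ell_x$ through $x$ and $y_x$. So at least $|X|+3|X_0|$ lines are nonempty. It follows that $|X_0|\le m/3$ and that at most $m$ lines are empty.

Consider the squares $y_x$ for which $\ell_x$ has a given direction $\theta$. They have distinct values of $\pi_\theta$. Their other lines are empty, so each of the other three forms takes at most $m$ values on them. By (\ref{sd}), there are at most $m^\alpha$ such squares. Therefore,
$$6n-2-m=|X|\le m/3+4m^\alpha,$$
which gives the first inequality of (c).

For the second inequality, fix $\beta$ with $1/\alpha<\beta<1$. It suffices to construct an irredundant set of $6n-O(n^\beta)$ queens. The next lemma uses tensor powers, a random projection and random translates, in the manner of Green and Ruzsa \cite{GR}.

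\begin{lem}\label{l9}
For every sufficiently large prime $p$ and every direction $\theta$, there is a set $T\subseteq\F_p^2$ such that $\pi_\theta(T)=\F_p$ and each of the other three forms takes at most $p^\beta$ values on $T$.
\end{lem}

\pf By symmetry, let $\theta=4$. By the definition of $\alpha$, there are $\beta'<\beta$ and a finite set $S\subset\mathbb Z^2$ with $M=|\pi_4(S)|\ge2$ on which each other form takes at most $M^{\beta'}$ values. Choose $h$ with $M^h\le p<M^{h+1}$. For a uniformly random $\lambda\in\F_p^h$, put
$$T_0=\{\lambda_1g_1+\dots+\lambda_hg_h:\ g_1,\dots,g_h\in S\}\subseteq\F_p^2.$$
Each of $\pi_1,\pi_2,\pi_3$ takes at most $M^{\beta'h}\le p^{\beta'}$ values on $T_0$.

The set $\pi_4(T_0)$ is the image of $\pi_4(S)^h$ under $z\mapsto\lambda\cdot z$. For large $p$, two distinct vectors of $\pi_4(S)^h$ have the same image with probability $1/p$. So, for some $\lambda$, the number of ordered pairs with the same image is at most $M^h+M^{2h}/p\le2M^h$. By the Cauchy--Schwarz inequality,
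$$|\pi_4(T_0)|\ge M^h/2>p/(2M).$$

Let $T$ be the union of $r=\lceil2M\ln p\rceil$ independent, uniformly random translates of $T_0$. A given residue is missing from $\pi_4(T)$ with probability at most $(1-1/(2M))^r<1/p$. Hence $\pi_4(T)=\F_p$ for some choice. Each other form takes at most $rp^{\beta'}\le p^\beta$ values on $T$. \qed

\begin{lem}\label{l10}
The $4\cdot53$ lines of $\F_{53}^2$ of the four directions can be colored with the colors 1 and 2 so that, for $i=1,2$, every line contains a point whose other lines all have color $i$.
\end{lem}

\pf Color the lines independently and uniformly. Distinct points of a line have disjoint triples of other lines. So the probability of failure is at most $8\cdot53\cdot(7/8)^{53}<1$. \qed

Give each line of the board the color of its reduction modulo 53. Let $L_0$ be a sufficiently large power of 2, depending only on $\beta$. For every direction $\theta$ and every power $L$ of 2 with $L_0\le L\le n$, we proceed as follows.

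Choose a prime $p$ with $L/106<p\le L/53$, and a set $T$ as in Lemma \ref{l9}. Let $\ell$ be a line of direction $\theta$ whose length lies in $[L,2L)$. Since $53p\le L$, for $i=1,2$ there is a square $v_i(\ell)\in\ell$ that reduces modulo $p$ to a point of $T$ and whose other lines have color $i$.

All these lines $\ell$ lie in the four corner subboards of side $\min\{n,2L\}$. In each direction, only $O(1)$ lines with a given residue modulo $p$ meet these subboards. Hence, for this $\theta$ and $L$, the chosen squares have $O(L^\beta)$ other lines altogether.

Let $\cE$ and $\cH$ consist of the other lines of all the squares $v_1(\ell)$ and $v_2(\ell)$, respectively. These families are disjoint because their colors differ. Summing over $\theta$ and $L$, we obtain $|\cE|+|\cH|=O(n^\beta)$. Let $\cP$ be the set of lines of length at least $L_0$ outside $\cE\cup\cH$. By Lemma \ref{l6},
$$IR(Q_n)\ge|\cP|=6n-O(n^\beta).$$
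This proves (c), and with it Theorem \ref{main}. \qed

Two questions are left open by Theorem \ref{main}.

\begin{prob}
Does $ir(Q_n)/\gamma(Q_n)$ tend to 1? Is $6n-\Gamma(Q_n)=n^{1/\alpha+o(1)}$?
\end{prob}

\end{document}
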